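# Quadratic Compensation Methods for Quasiconvex Envelopes of Smooth Integrands: Corners and Optimal Growth Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Kirchheim and Kristensen proved that the quasiconvex envelope of a differentiable integrand is of class $C^1$ if the integrand grows at least like $|\xi|^p$ and at most like $|\xi|^{p+1}$. For the convex envelope no upper bound is needed. We show that for the quasiconvex envelope the upper bound cannot be removed and its exponent cannot be raised. We construct: (i) for all $p\ge 3/2$ and $q>p+1$, a $C^\infty$ integrand on $4\times4$ matrices, with growth between $|\xi|^p$ and $|\xi|^q$, whose quasiconvex and rank-one convex envelopes have a corner; (ii) such integrands for all $p\geq 1$ and $q>p+1$ on larger matrices; (iii) $C^\infty$ integrands of standard $p$-growth whose quasiconvex envelope has a gradient with an arbitrarily bad modulus of continuity. The lower bounds come from quasiconvex functions that are affine along an unbounded laminate. These are obtained by adding weighted quadratic terms to separately convex functions.

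**Key words.** quasiconvex envelope, rank-one convex envelope, differentiability, $(p,q)$-growth, staircase laminate, heat flow

**AMS subject classifications.** 49J45, 26B25, 74B20

## 1. Introduction

Minimising sequences of a non-convex integral $\int f(\nabla u)$ usually develop fine oscillations. Under standard growth hypotheses, their effective energy is given by the quasiconvex envelope of $f$ [7]. In elasticity the derivative of this envelope is the macroscopic stress. It is therefore a basic question whether a smooth energy has a differentiable envelope.

For the convex envelope the answer is known. After work of Griewank and Rabier [10] and of Benoist and Hiriart-Urruty [2], Kirchheim and Kristensen [11] proved that convexification preserves the classes $C^1$ and $C^{1,\alpha}_{\rm loc}$ as soon as $f(\xi)\to\infty$ for $|\xi|\to\infty$.

For the quasiconvex envelope the main result is due to Ball, Kirchheim and Kristensen [1]. They obtain $C^1$ regularity when $f$ is differentiable and lies between multiples of $|\xi|^p$ and $|\xi|^{p+1}$ at infinity. They also show that the conclusion can fail without growth hypotheses. Wagner [16] gives sufficient conditions for integrands that are infinite outside a convex body. To our knowledge it has remained open whether a strong enough coercivity condition makes the upper bound unnecessary, as in the convex case, and whether $p+1$ is the right exponent.

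We show that no polynomial coercivity is enough, and that $p+1$ is optimal. We also show that the $C^{1,\alpha}$ part of the convex theory has no counterpart, even for standard growth.

The difficulty is to bound the envelope from below. We need a quasiconvex function that has a corner at the barycentre of an unbounded laminate, satisfies Jensen's inequality for that laminate with equality, and can be touched from above by a paraboloid at every point of its support. Minors give such a function when the coercivity is linear (Example 6.1). For arbitrary exponents we build it directly.

Several ingredients have a history.

- Staircase laminates were introduced by Faraco [8]; see also [6].
- Products of one-sided functions are a classical tool for separately convex hulls [15].
- Penalising the distance to a subspace in order to extend a rank-one convex function is a device of Šverák [14]; see also [5].
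- Müller [13] and Lee, Müller and Müller [12] showed that separate convexity governs gradients that are asymptotically diagonal. We need an exact inequality, with a quadratic error term, at all scales at once.
- We verify quasiconvexity by the method of Bruno and Pasqualotto [3], who combine the heat flow with a correction by an exact two-form. The heat flow is also used in [4].

Let us fix the definitions. A continuous $g:\mathbb R^{m\times n}\to\mathbb R$ is *quasiconvex* if $\int_{(0,1)^n}g(\xi+\nabla\varphi)\ge g(\xi)$ for all $\xi$ and all $\varphi\in C_c^\infty((0,1)^n;\mathbb R^m)$. It is *rank-one convex* if it is convex on every line with a direction of rank one.

**Definition 1.1.** The **quasiconvex envelope** $f^{qc}$ and the **rank-one convex envelope** $f^{rc}$ of $f:\mathbb R^{m\times n}\to[0,\infty)$ are the suprema of its quasiconvex and of its rank-one convex minorants, respectively.

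The paper is arranged as follows. Section 2 collects notation, the known positive results and a criterion for quasiconvexity. Section 3 states the results on corners, and Section 4 the result on standard growth. Section 5 describes the staircase and the barriers on which both rest. Section 6 works out two explicit models. The proofs are in Section 7.

## 2. Notation and Preliminaries

We write $|\cdot|$ for the Euclidean norm and $\tau_\pm=\max\{\pm\tau,0\}$. Positive constants $c,C$ may change from line to line. Second differences are denoted by
$$\Delta^2_{\eta}\,g(\xi)=g(\xi+\eta)+g(\xi-\eta)-2g(\xi).$$

We use the following standard facts [7]. Quasiconvex functions are rank-one convex, so $f^{qc}\le f^{rc}\le f$. Convex functions, sums of quasiconvex functions, and locally bounded suprema of quasiconvex functions are quasiconvex. By Fubini's theorem, a quasiconvex function of a submatrix is a quasiconvex function of the whole matrix.

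The next two theorems are needed only for the positive assertions in Sections 3 and 4.

**Theorem 2.1** (see [1]). *Let $p\ge0$, and let $f:\mathbb R^{m\times n}\to\mathbb R$ be differentiable with*
$$\liminf_{|\xi|\to\infty}\frac{f(\xi)}{|\xi|^p}>0,\qquad \limsup_{|\xi|\to\infty}\frac{f(\xi)}{|\xi|^{p+1}}<\infty .$$
*Then $f^{qc}\in C^1$.*

**Theorem 2.2** (see [11]). *If $f\in C^{1,1}_{\rm loc}(\mathbb R^k)$ and $f(\xi)\to\infty$ as $|\xi|\to\infty$, then the convex envelope of $f$ is in $C^{1,1}_{\rm loc}$.*

Now consider square matrices of size $N=d+1$, with rows and columns numbered $0,\dots,d$. A family $H=(H_0,\dots,H_d)$ of such matrices is *compatible* if $(H_k)_{ij}=(H_j)_{ik}$ for all $i,j,k$. For a function $F$ and a family of functions $b=(b_{ij})_{i\ne j}$ on $\mathbb R^{N\times N}$, put
$$\mathcal Q(F,b)=\sum_k D^2F[H_k,H_k]-2\sum_{i\ne j}\Big(Db_{ij}[H_j]\,(H_i)_{ii}-Db_{ij}[H_i]\,(H_j)_{ii}\Big).\tag{2.1}$$
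The following is a version of the criterion of [3] for non-smooth functions.

**Lemma 2.3.** *Let $F$ be continuous and let the $b_{ij}$ be locally integrable. Suppose that, for every compatible $H$, $\mathcal Q(F,b)\geq0$ in the sense of distributions on $\mathbb R^{N\times N}$. Then $F$ is quasiconvex.*

## 3. Envelopes with Corners

Our main result is the following.

**Theorem 3.1.** *Let $d\ge3$ and $m,n\ge d+1$. Suppose that*
$$q>2+\frac1{d-1},\qquad 0\le p<q-1 .$$
*Then there are $f\in C^\infty(\mathbb R^{m\times n})$, a matrix $X$ and a rank-one matrix $E$ such that*
$$|\xi|^p\le f(\xi)\le C(1+|\xi|^q)\quad\text{for all }\xi,\tag{3.1}$$
*and, for all sufficiently small $t>0$,*
$$\Delta^2_{tE}f^{qc}(X)\ge t,\qquad \Delta^2_{tE}f^{rc}(X)\ge t .$$
*In particular, neither envelope is differentiable at $X$.*

Combining the case $d=3$ with Theorem 2.1 gives the exact threshold.

**Corollary 3.2.** *Let $m,n\ge4$ and $3/2\le p\le q$. Every $C^\infty$ integrand satisfying (3.1) for some $C$ has a differentiable quasiconvex envelope if and only if $q\le p+1$.*

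**Remark 3.3.**

(a) If $p\ge1$ and $q>p+1$, then Theorem 3.1 applies once $d$ is large. So there is no $p\geq1$ for which the exponent $p+1$ in Theorem 2.1 can be raised in all dimensions.

(b) In Corollary 3.2 the size of the matrices does not depend on $p$. Corners therefore occur even when all maps of finite energy are Hölder continuous.

(c) For $\min\{m,n\}=3$ we obtain a corner only with linear coercivity (Example 6.1). The case $\min\{m,n\}=2$ is not decided here.

## 4. Integrands of Standard Growth

When $q=p$, the envelope is of class $C^1$ by Theorem 2.1. Nothing better holds, even for smooth $f$.

**Theorem 4.1.** *Let $m,n\ge4$ and $p>1$. Let $\omega:(0,\infty)\to(0,\infty)$ satisfy $\omega(t)\to0$ as $t\to0$. Then there are $f\in C^\infty(\mathbb R^{m\times n})$ with $|\xi|^p\le f(\xi)\le C(1+|\xi|^p)$, a matrix $X$ and a rank-one matrix $E$ such that*
$$\limsup_{t\downarrow0}\frac{\Delta^2_{tE}f^{qc}(X)}{t\,\omega(t)}=\infty .$$
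*The same holds for $f^{rc}$.*

**Remark 4.2.** Take $p=2$ and $\omega(t)=1/\log(2+1/t)$. We obtain a smooth integrand of quadratic growth whose convex envelope is in $C^{1,1}_{\rm loc}$, while its quasiconvex envelope is not $C^{1,\alpha}$ near $X$ for any $\alpha>0$. Results on $C^{1,\alpha}$ regularity of $f^{qc}$, such as those in [1], therefore need hypotheses beyond the smoothness and growth of $f$.

## 5. Quasiconvex Barriers along a Staircase

Fix $d\ge3$ and $\gamma>d/(d-1)$. We write $\xi\in\mathbb R^{N\times N}$ as $\xi=(x,t,v)$. Here $x=(x_0,\dots,x_{d-1})$ lists the first $d$ diagonal entries, $t=\xi_{dd}$, and $v$ is the off-diagonal part. We identify $x\in\mathbb R^d$ with $(x,0,0)$, and let $E=(0,1,0)$.

The indices of the coordinates $x_j$, of the unit vectors $e_j\in\mathbb R^d$ and of $\partial_j=\partial/\partial x_j$ are read modulo $d$.

For $\rho>1$ and $j\in\mathbb Z$, put $r_j=\rho^j$ and $\lambda=\rho^{-\gamma}$, and define
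$$X_j=\sum_{i=j}^{j+d-1}r_ie_i,\qquad A_j=X_j-\frac{\rho^d-1}{\rho^\gamma-1}\,r_je_j .$$
Then $X_{j+1}-X_j=(r_{j+d}-r_j)e_j$, so
$$X_j=(1-\lambda)A_j+\lambda X_{j+1},\qquad \operatorname{rank}(X_{j+1}-A_j)=1.\tag{5.1}$$
The *staircase* is the set $\mathcal T=\bigcup_j[A_j,X_{j+1}]$. The linear map $T$ with $Te_i=\rho e_{i+1}$ sends $X_j$ to $X_{j+1}$ and $A_j$ to $A_{j+1}$, and $|Tx|=\rho|x|$.

As $\rho\downarrow1$ we have $(\rho^d-1)/(\rho^\gamma-1)\to d/\gamma<d-1$. We may therefore fix $\rho$ so that $A_0$, and with it all of $\mathcal T$, lies in the open convex cone
$$\Omega=\Big\{x\in\mathbb R^d:\ \sum_{l\ne i}x_l>0\text{ for every }i\Big\}.$$
On $\Omega$ we have $\operatorname{tr}x:=\sum_l x_l>0$. For $k=0,1,2$ define the closed convex cones
$$\mathcal C_k=\Big\{x:\ \sum_{l\ne i}x_l\ge\frac{\eta_0}{k+1}|x|\text{ for every }i\Big\},$$
where $\eta_0>0$ is so small that $\mathcal T\subset\mathcal C_0$.

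The segment $[A_j,X_{j+1}]$ lies on the half-line
$$L_j=\{x:\ x_j\le r_{j+d},\ \ x_i=r_i\text{ for }j<i<j+d\}.$$
Consecutive half-lines $L_j$ and $L_{j+1}$ meet only at $X_{j+1}$. If $|j-k|\ge2$, then $L_j$ and $L_k$ are disjoint. Let $S_j$ be the compact segment $L_j\cap\mathcal C_2$, and set
$$\delta_i(x)=\operatorname{dist}\Big(x,\bigcup_{j\equiv i \bmod d}S_j\Big)\le|x|,\qquad 0\le i<d .$$

A smooth function $G$ on $\mathbb R^d\setminus\{0\}$ has *order* $\sigma$ if $|D^\alpha G|\le C_\alpha|x|^{\sigma-|\alpha|}$ for all $\alpha$. This is automatic if $G\circ T=\rho^\sigma G$.

**Lemma 5.1.** *There are smooth functions on $\mathbb R^d\setminus\{0\}$ with the following properties.*

*(i) Given $\sigma\in\mathbb R$ and numbers $\beta_j$ with $|\beta_j|\le\rho^{j\sigma}$, there is $B$ of order $\sigma$ which is affine on each $S_j$ and satisfies $B(X_j)=\beta_j$. The constants $C_\alpha$ do not depend on $(\beta_j)$.*

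*(ii) Given $1<p<\gamma$, there is $h$ with $h\circ T=\rho^ph$ and $h(A_0)>0$, such that $\partial_j^2h$ and its gradient vanish on $S_j$ for each $j$. In particular, $h$ is affine on each $S_j$.*

*(iii) Given $s>1$, there is $\kappa>0$ with $\kappa\circ T=\rho^{s-2}\kappa$, such that $\kappa\,\partial_j^2\kappa>2(\partial_j\kappa)^2$ on $S_j$ for each $j$.*

The next lemma provides a separately convex function that vanishes on the staircase and degenerates there only to second order.

**Lemma 5.2.** *Let $s>1$. There is a function $\Gamma\ge0$ in $C^{1,1}_{\rm loc}(\Omega)$ which vanishes on $\mathcal T$, and whose mixed second derivatives are locally Lipschitz. Almost everywhere in $\mathcal C_1$ it satisfies:*

*(i) $|D^\alpha\Gamma|\le C|x|^{s-|\alpha|}$ whenever all $\alpha_l\le2$;*

*(ii) $\partial_i^2\Gamma\ge c|x|^{s-4}\delta_i(x)^2$;*

*(iii) $|\partial_j\partial_i^2\Gamma|^2\le C|x|^{s-4}\,\partial_i^2\Gamma$ for $j\not\equiv i$.*

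Let $s>1$. We call a smooth function $G^0(x,t)$, defined for $x\ne0$, *admissible of order $s$ with constant $\Lambda$* if:

- $|D^\alpha G^0|\le\Lambda|x|^{s-|\alpha|}$ for $|\alpha|\le4$ and $|t|\le|x|$;
- $\partial_j^2G^0$ and its gradient in $(x,t)$ vanish on $S_j\times\{0\}$ for each $j$.

In Lemma 5.1, $h(x)$ is admissible of order $p$. If $\sigma>0$, then $\pm tB(x)$ are admissible of order $\sigma+1$.

**Proposition 5.3** (The barrier property). *If $G^0$ is admissible of order $s>1$, then there is a quasiconvex $F:\mathbb R^{N\times N}\to\mathbb R$ with $|F(\xi)|\le C|\xi|^s$ and*
$$|F(\xi)-G^0(x,t)|\le C|Y|^{s-2}|\xi-Y|^2\qquad\text{for }Y\in\mathcal T,\ |\xi-Y|\le c|Y|.\tag{5.2}$$
*The constants depend on $G^0$ only through $s$ and $\Lambda$.*

The last lemma turns a barrier into a smooth integrand. We regard $N\times N$ matrices as the upper left blocks of $m\times n$ matrices.

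**Lemma 5.4.** *Let $1<p<\gamma$ and $q\geq p$, and let $h$ be as in Lemma 5.1(ii). Let $g$ be quasiconvex on $\mathbb R^{m\times n}$, with $g\le C(1+|\xi|^q)$ and $g=h$ on $\mathcal T$. Suppose that for each $j\ge0$ there is a quadratic polynomial $P_j$ with $P_j(A_j)=g(A_j)$ and $P_j\ge g$ near $A_j$. Then there is $f\in C^\infty$ with $c|\xi|^p\le f\le C(1+|\xi|^q)$ and*
$$g\le f^{qc}\le f^{rc},\qquad g(X_0)=f^{qc}(X_0)=f^{rc}(X_0).$$

## 6. Prototype Models

**Example 6.1.** On $\mathbb R^{3\times3}$, let $g(\xi)=\operatorname{tr}\xi+|\det\xi|$. This function is polyconvex, hence quasiconvex. Put $Z_j=2^j\operatorname{diag}(1,1,0)$. Two rank-one splittings give
$$Z_j=\tfrac12\operatorname{diag}(0,2^j,0)+\tfrac14\operatorname{diag}(2^{j+1},0,0)+\tfrac14Z_{j+1}.$$

The first two matrices on the right have rank one. The determinant vanishes to second order at them, so $g$ is touched from above there by a paraboloid. Moreover, $g>|\xi|/2$ at these matrices.

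Let $g_1=\max\{g,|\xi|/2\}$. As in the proof of Lemma 5.4, there is a smooth $f$ with $g_1\le f\le g_1+1$ which equals $g$ at all these rank-one matrices, for $j\geq0$. Since $4^{-j}f(Z_j)\to0$, iterating the splitting gives $f^{rc}(Z_0)\le 2=g(Z_0)$. On the other hand, $g(\operatorname{diag}(1,1,t))=2+t+|t|$. Thus $|\xi|/2\le f\le C(1+|\xi|^3)$, and both envelopes have a corner at $Z_0$.

In the proof of Theorem 3.1, the trace is replaced by $h$ and the determinant by $tB(x)$.

**Example 6.2.** Take $d=3$, $\rho=2$ and $\gamma=4$. Then $\lambda=1/16$, and the first splitting is
$$\operatorname{diag}(1,2,4,0)=\tfrac{15}{16}\operatorname{diag}\big(\tfrac8{15},2,4,0\big)+\tfrac1{16}\operatorname{diag}(8,2,4,0).$$
The next two splittings act on the second and the third entries, and the pattern then repeats.

The limiting measure $\sum_{j\geq0}(1-\lambda)\lambda^j\delta_{A_j}$ has finite moments of all orders $p<4$, but not of order $4$. An integrand of growth $q=5$ can have slope $16^j$ near $X_j$ in the direction $E$. This compensates for the weight $16^{-j}$ of $X_j$ after $j$ splittings, and produces the corner at $\operatorname{diag}(1,2,4,0)$.

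## 7. Proofs of the Main Results

### Proof of Lemma 2.3

The expression (2.1) is linear in $(F,b)$ and has constant coefficients. After mollification we may therefore assume that $F$ and $b$ are smooth.

Extend a test map $\varphi$ periodically, and let $U=\xi+\nabla e^{\tau\Delta}\varphi$ on the torus $\mathbb T^N$. The matrices $H_k=\partial_kU$ are compatible. For this $H$, the bracket in (2.1) is the Jacobian
$$\partial_j\big(b_{ij}(U)\big)\,\partial_iU_{ii}-\partial_i\big(b_{ij}(U)\big)\,\partial_jU_{ii},$$
whose integral vanishes. Hence
$$\frac{d}{d\tau}\int_{\mathbb T^N}F(U)=-\int_{\mathbb T^N}\sum_kD^2F(U)[\partial_kU,\partial_kU]=-\int_{\mathbb T^N}\mathcal Q(F,b)\le0 .$$
Since $U\to\xi$ uniformly as $\tau\to\infty$, the claim follows. $\square$

### Proof of Lemma 5.1

We first construct a partition of unity. Let $Y_j$ be the midpoint of $[X_j,X_{j+1}]$, and put
$$K_j=[Y_{j-1},X_j]\cup\big(S_j\setminus(Y_j,X_{j+1}]\big).$$
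The compact sets $K_j=T^jK_0$ cover $\bigcup_jS_j$, and $K_j$ meets $S_i$ only for $i\in\{j-1,j\}$.

Choose $0\le\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\phi\ge1$ on $K_0$, whose support is disjoint from $S_i$ for $i\notin\{-1,0\}$. Choose a smooth function $\vartheta$ with $\vartheta(\tau)=1/\tau$ for $\tau\ge1/2$. Define
$$\zeta_j=(\phi\circ T^{-j})\cdot\vartheta\Big(\sum_k\phi\circ T^{-k}\Big).$$
For any smooth functions $Q_k$ we then have
$$\sum_k\zeta_kQ_k=Q_j+\zeta_{j+1}(Q_{j+1}-Q_j)\quad\text{near }S_j.\tag{7.1}$$
Below we write $w_j=r_{j+d}-r_j$.

*(i)* Take $B=\sum_j\zeta_jQ_j$, where
$$Q_j=\beta_j+\frac{\beta_j-\beta_{j-1}}{w_{j-1}}(x_{j-1}-r_{j+d-1})+\frac{\beta_{j+1}-\beta_j}{w_j}(x_j-r_j).$$
On $S_j$, both $Q_j$ and $Q_{j+1}$ equal the affine function with values $\beta_j$ and $\beta_{j+1}$ at $X_j$ and $X_{j+1}$. The derivative bounds follow because $|x|$ is comparable to $\rho^j$ on $\operatorname{supp}\zeta_j$.

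*(ii)* Put $M_i=\rho^{i(p-2)}$ and
$$\Pi_i=(x_i-r_i)(x_{i+1}-r_{i+1}),\qquad\Pi_i'=(x_i-r_{i+d})(x_{i+1}-r_{i+d+1}).$$
The difference
$$\Pi_i-\Pi_i'=w_{i+1}x_i+w_ix_{i+1}+r_ir_{i+1}-r_{i+d}r_{i+d+1}$$
is affine. Since $p>1$, the series
$$Q_j=\sum_{i\le j-3}M_i(\Pi_i-\Pi_i')+\sum_{i=j-2}^{j}M_i\Pi_i$$
converges. Its sum is a polynomial that is affine in each coordinate, and $Q_{j+1}\circ T=\rho^pQ_j$. Let $h=\sum_j\zeta_jQ_j$. Then $h\circ T=\rho^ph$.

We have $Q_{j+1}-Q_j=M_{j+1}\Pi_{j+1}-M_{j-2}\Pi'_{j-2}$. Since $d\ge3$, both factors of $\Pi_{j+1}$ and both factors of $\Pi_{j-2}'$ vanish on the line containing $L_j$. Thus $\zeta_{j+1}(Q_{j+1}-Q_j)$ vanishes with its gradient on this line, and so does its second derivative along the line. By (7.1), $\partial_j^2h$ and its gradient vanish on $S_j$.

It remains to check the sign. At $X_0$ we have
$$\partial_0\Pi_0=\partial_0\Pi_{-2}=0,\qquad \partial_0\Pi_{-1}=w_{-1}>0,\qquad \partial_0(\Pi_i-\Pi_i')\ge0 .$$
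So $h=Q_0$ has positive slope on $S_0$, which gives $(\rho^p-1)h(X_0)=h(X_1)-h(X_0)>0$. By (5.1),
$$(1-\lambda)h(A_0)=(1-\rho^{p-\gamma})h(X_0)>0 .$$

*(iii)* Parametrise $S_0$ by $x=X_0+\tau(X_1-X_0)$, where $\tau\le1$. Since $\operatorname{tr}x>0$, we have $1+\tau(\rho-1)>0$ on $S_0$. Since $\rho^{2-s}<\rho$, it follows that $1+\tau(\rho^{2-s}-1)>0$ on $S_0$. For small $\epsilon>0$, the function
$$\mu=1+\tau(\rho^{2-s}-1)+\epsilon\tau(1-\tau)$$
is therefore positive on $S_0$, and it has negative second derivative.

Choose $\psi_0\in C^\infty(\mathbb R)$ with $\psi_0(x_0)=\log(|x|^{s-2}\mu)$ on $S_0$. Then $\psi_0(r_d)=\psi_0(1)$. Set
$$\psi_j(y)=\psi_0(\rho^{-j}y),\qquad Q_j=\psi_{j-1}(x_{j-1})+\psi_j(x_j)-\psi_0(1).$$
On $S_j$ we have $Q_j=Q_{j+1}=\psi_j(x_j)$. The function
$$\kappa=|x|^{s-2}\exp\Big(-\sum_j\zeta_jQ_j\Big)$$
satisfies $\kappa\circ T=\rho^{s-2}\kappa$, and $1/\kappa=\mu$ on $S_0$. Thus $\partial_j^2(1/\kappa)<0$ on each $S_j$, which is the required inequality. $\square$

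### Proof of Lemma 5.2

For $k\in\mathbb Z$ and $k+2\le i\le k+d-1$, let $O_{k,i}$ be the open box given by the $d$ inequalities
$$x_k>r_k,\qquad x_i<r_i,\qquad x_{i-1}<r_{i+d-1},\qquad x_l<r_{k+2d}\ \text{ for the other coordinates}.$$
Let $\Gamma_{k,i}$ be the product of the $d$ corresponding factors $(x_k-r_k)_+^2$, $(r_i-x_i)_+^2$, and so on. Define
$$\Gamma=\sum_{k,i}\rho^{k(s-2d)}\,\Gamma_{k,i}.$$

On $O_{k,i}$ we have $|x|>r_k$ and $\sum_{l\not\equiv k}x_l<(d-1)r_{k+2d}$. Hence the sum is locally finite in $\Omega$. On $\mathcal C_2$ it has boundedly many non-zero terms at each point, and $|x|$ is comparable to $r_k$ for each of them. This gives the regularity of $\Gamma$ and (i).

Each factor $\varphi$ satisfies $(\varphi')^2=4\varphi$. This gives (iii) for each term, and hence for the sum. Note also that $\Gamma\circ T=\rho^s\Gamma$.

*Step 1: no box meets a half-line.* Let $x\in L_j$.

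- If $j<k$, then $x_k\le r_k$.
- If $j\ge k$ and $j\not\equiv i$, then $x_i\ge r_i$.
- If $j\ge k$ and $j\equiv i$, then $j\ge i$, so $x_{i-1}=r_{j+d-1}\ge r_{i+d-1}$.

In each case $x\notin O_{k,i}$. Thus $\Gamma=0$ on $\mathcal T$.

*Step 2: a point $x\in\Omega$ that lies in no box lies on a half-line.* Let $J$ be the largest integer with $x_J>r_{J-d}$. Then $x_l\le r_l$ for $J-d<l\le J$.

For $J-d+2\le i\le J-1$, the point $x$ satisfies all the inequalities of $O_{J-d,i}$ except possibly $x_i<r_i$. Hence $x_i=r_i$ for these $i$.

In particular, $x_{J-1}=r_{J-1}>r_{J-d-1}$. Since $x\notin O_{J-d-1,\,J-d+1}$, we must have $x_{J-d+1}=r_{J-d+1}$ or $x_J=r_J$. In the first case $x\in L_{J-d}$, and in the second case $x\in L_{J-d+1}$.

*Step 3: proof of (ii).* By scaling and compactness, it suffices to prove (ii) near each point $P\in\mathcal C_1\setminus\{0\}$. If $P$ lies in a box, then all $\partial_l^2\Gamma$ are bounded below by a positive constant near $P$.

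Otherwise, by Step 2 and after applying a power of $T$, we may assume that $P\in L_0$ and $P\ne X_0$. Here we use that $X_0$ is the endpoint of $L_{-1}$. Put $y_0=x_0-r_d$, and $y_l=x_l-r_l$ for $1\le l\le d-1$.

Near $P$, each function $\Gamma_{k,i}$ in the table is the displayed expression times one factor in each remaining variable. Those remaining factors are positive at $P$ and have second derivative $2$.

| Box | Range | Displayed expression |
|---|---|---|
| $O_{1,d}$ | | $(y_1)_+^2\,(y_0)_-^2$ |
| $O_{-1,1}$ | | $(y_1)_-^2\,(y_0)_-^2$ |
| $O_{l,d+1}$ | $2\le l\le d-1$ | $(y_l)_+^2$ |
| $O_{-1,l}$ | $2\le l\le d-2$ | $(y_l)_-^2$ |
| $O_{0,d-1}$ if $P_0>1$; $O_{-2,0}$ if $P_0<1$ | | $(y_{d-1})_-^2$ |
| $O_{d,d+2}$ | | $(y_0)_+^2$ |

All terms of $\Gamma$ are separately convex, so we may discard those not listed.

Suppose first that $P\ne X_1$, so that $y_0<0$ at $P$. Then almost everywhere near $P$,
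$$\partial_l^2\Gamma\ge c\quad(1\le l\le d-1),\qquad \partial_0^2\Gamma\ge c\sum_{l\ge1}y_l^2\ge c\,\delta_0^2 .$$

Suppose next that $P=X_1$. Then almost everywhere near $P$ we have $\partial_l^2\Gamma\ge c$ for $2\le l\le d-1$, and
$$\partial_1^2\Gamma\ge c\Big(y_0^2+\sum_{l\ge2}y_l^2\Big)\ge c\,\delta_1^2,$$
$$\partial_0^2\Gamma\ge c\Big(\mathbf 1_{\{y_0>0\}}+y_1^2\,\mathbf 1_{\{y_0<0\}}+\sum_{l\ge2}y_l^2\Big)\ge c\,\delta_0^2 .$$
In comparing with $\delta_0$ and $\delta_1$ we used that $P$ is an interior point of $\mathcal C_2$. This proves (ii). $\square$

### Proof of Proposition 5.3

In this proof $z=(z_0,\dots,z_d)=(x,t)$. Indices run over $0,\dots,d$ and are not reduced modulo $d$. Subscripts on $G$, $G^0$, $\Gamma$ and $\kappa$ denote derivatives in $z$.

Put $R=|x|$. Let $\hat\delta_i=(\delta_i(x)^2+t^2)^{1/2}$ for $i<d$, and $\hat\delta_d=R$. Take $\kappa$ and $\Gamma$ from Lemmas 5.1(iii) and 5.2. Until Step 4 we work in the region $x\in\mathcal C_1\setminus\{0\}$, $|t|\le R$, and inequalities are meant almost everywhere.

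*Step 1: a separately convex function.* By admissibility,
$$|G^0_{ii}|\le CR^{s-4}\hat\delta_i^2,\qquad|\nabla G^0_{ii}|\le CR^{s-4}\hat\delta_i.\tag{7.2}$$
This follows from Taylor's formula if $\hat\delta_i\le R/10$, and from the derivative bounds otherwise.

By scaling and compactness there is $\eta>0$ such that, for $i<d$,
$$\kappa\kappa_{ii}-2\kappa_i^2\ge cR^{2s-6}\quad\text{where }\delta_i(x)\le\eta R.\tag{7.3}$$
In particular, $t^2\kappa_{ii}\ge R^{s-4}\big(ct^2-C\delta_i(x)^2\big)$ in the whole region.

Define
$$G=G^0+K_1t^2\kappa(x)+K_2\Gamma(x).$$
Choose first $K_1$ large, and then $K_2$ large. By (7.2) and Lemma 5.2(ii), we obtain
$$G_{ii}\ge R^{s-4}\hat\delta_i^2+\Gamma_{ii},\qquad 0\le i\le d.\tag{7.4}$$

We also have $|\nabla(t^2\kappa)_{ii}|\le CR^{s-4}\hat\delta_i$. Together with (7.2), (7.4) and Lemma 5.2(iii), this gives the following inequality of the type of Glaeser [9]:
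$$|G_{ijj}|^2\le CR^{s-4}G_{jj},\qquad i\ne j.\tag{7.5}$$
Finally, $|D^2G|\le CR^{s-2}$, and $|G_{ijl}|\le CR^{s-3}$ whenever $i\ne j$.

*Step 2: the Jacobian correction.* Fix a compatible $H$, and let $v^k$ be the off-diagonal part of $H_k$. Write
$$z_i^k=(H_k)_{ii},\qquad a_i=z_i^i,\qquad w^2=\sum_k|v^k|^2,\qquad\nu=\frac{|v|}{R}.$$
We assume $\nu\le1$. For $k\ne i$, compatibility gives $z_i^k=(H_i)_{ik}$, so $|z_i^k|\le w$. Therefore
$$\sum_kD^2G[H_k,H_k]=\sum_iG_{ii}a_i^2+2\sum_{i\ne j}G_{ij}a_iz_j^i+O(R^{s-2}w^2).$$

Choose $b_{ij}=\xi_{ji}\,G_{ij}(z)$ for $i\neq j$. Since $(H_j)_{ji}=z_j^i$, we have
$$Db_{ij}[H_j]\,a_i=G_{ij}a_iz_j^i+\xi_{ji}G_{ijj}a_ia_j+O(R^{s-2}\nu|a|w),$$
$$Db_{ij}[H_i]\,z_i^j=O\big(R^{s-2}(w^2+\nu|a|w)\big).$$
The terms $G_{ij}a_iz_j^i$ cancel in (2.1), and we are left with
$$\mathcal Q(G,b)=\sum_iG_{ii}a_i^2-2\sum_{i\ne j}\xi_{ji}G_{ijj}a_ia_j+O\big(R^{s-2}(w^2+\nu^2|a|^2)\big).$$

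By (7.5) and Young's inequality,
$$2|\xi_{ji}G_{ijj}a_ia_j|\le\frac1{2d}G_{jj}a_j^2+CR^{s-2}\nu^2a_i^2 .$$
Using (7.4), we conclude that
$$\mathcal Q(G,b)\ge\tfrac12R^{s-4}\sum_i\hat\delta_i^2a_i^2-C_1R^{s-2}\big(w^2+\nu^2|a|^2\big).\tag{7.6}$$

*Step 3: the quadratic compensation.* Expanding in the same way gives
$$\mathcal Q(\kappa|v|^2,0)=\sum_kI_k+O\big(R^{s-2}\nu\,(w^2+\nu^2|a|^2)\big),$$
where
$$I_k=2\kappa|v^k|^2+4\kappa_ka_k\,v\cdot v^k+\kappa_{kk}|v|^2a_k^2 .$$

If $k<d$ and $\delta_k(x)\le\eta R$, then (7.3) gives
$$I_k\ge cR^{s-2}(|v^k|^2+\nu^2a_k^2).$$
In all other cases $\hat\delta_k\ge\min\{\eta,1\}R$, and Young's inequality gives
$$I_k\ge cR^{s-2}|v^k|^2-CR^{s-2}\nu^2a_k^2 .$$
Hence there is $\epsilon_0\in(0,1]$ such that, for $\nu\le\epsilon_0$,
$$\mathcal Q(\kappa|v|^2,0)\ge c_2R^{s-2}\big(w^2+\nu^2|a|^2\big)-C_2\nu^2R^{s-4}\sum_k\hat\delta_k^2a_k^2.\tag{7.7}$$

Let $K_3=C_1/c_2$, and choose $0<\epsilon\le\epsilon_0$ with $K_3C_2\epsilon^2\le1/2$. Put $F^1=G+K_3\kappa|v|^2$. By (7.6) and (7.7), $\mathcal Q(F^1,b)\ge0$ almost everywhere in the open cone
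$$\mathcal U=\{\xi:\ x\in\operatorname{int}\mathcal C_1,\ |t|<R,\ |v|<\epsilon R\}.$$

*Step 4: extension to all matrices.* Let $\chi\ge0$ be smooth and homogeneous of degree zero on $\mathbb R^{N\times N}\setminus\{0\}$. Choose it equal to $1$ near $\mathcal C_0\setminus\{0\}$ and supported in $\mathcal U$. Let $\Sigma$ be the support of $D\chi$ in $\mathbb R^{N\times N}\setminus\{0\}$. Then
$$\mathcal Q(\chi F^1,\chi b)\ge-C_3|\xi|^{s-2}|H|^2\,\mathbf 1_\Sigma.\tag{7.8}$$
Away from the origin, $\chi F^1$ is in $C^{1,1}_{\rm loc}$ and $\chi b$ is locally Lipschitz. Their $k$-th derivatives, up to these orders, are $O(|\xi|^{s-k})$ and $O(|\xi|^{s-1-k})$ respectively. So (7.8) holds in the sense of distributions on the whole space.

Let $P\in\Sigma$ with $|P|=1$. Separate $P$ from the closed convex cone $\mathcal C_0$, add a small multiple of the trace, and rescale. This gives a linear function $\ell$ with $\ell(P)<0$ and $\ell(\xi)>|\xi|$ on $\mathcal C_0\setminus\{0\}$.

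The function $(|\xi|-\ell(\xi))_+^s$ is convex and homogeneous of degree $s$, and it vanishes near $\mathcal C_0\setminus\{0\}$. Its Hessian is positive definite near $P$. Indeed, the Hessian of $|\xi|$ is positive on $\xi^\perp$, and $s>1$ gives positivity in the radial direction.

By compactness, a finite positive combination $\Psi$ of such functions satisfies $D^2\Psi\ge C_3|\xi|^{s-2}\mathbf 1_\Sigma\,\mathrm{Id}$ in the sense of distributions. By (7.8) and Lemma 2.3,
$$F=\chi F^1+\Psi$$
is quasiconvex. Clearly $|F|\le C|\xi|^s$.

In a conical neighbourhood of $\mathcal T$ we have
$$F-G^0=K_1t^2\kappa+K_2\Gamma+K_3\kappa|v|^2 .$$
This function is non-negative, vanishes on $\mathcal T$, and has second derivatives $O(R^{s-2})$. This proves (5.2). All choices depended on $G^0$ only through $s$ and $\Lambda$. $\square$

### Proof of Lemma 5.4

Since $h(A_j)=\rho^{jp}h(A_0)>0$, there is $c>0$ with $c|A_j|^p<h(A_j)$ for all $j$. Put $g_1=\max\{g,c|\xi|^p\}$, and choose a smooth $f_0$ with $g_1\le f_0\le g_1+1$.

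For $j\ge0$, choose pairwise disjoint balls centred at $A_j$, of radius at most one, in which $g_1=g$ and $g\le P_j\le g+1$. Let $\vartheta_j$ be cut-off functions supported in these balls, with $0\le\vartheta_j\le1$ and $\vartheta_j(A_j)=1$. Then
$$f=f_0+\sum_{j\geq0}\vartheta_j(P_j-f_0)$$
is smooth, and it satisfies $g_1\le f\le g_1+1$ and $f(A_j)=h(A_j)$.

The growth bounds and the inequality $g\le f^{qc}$ follow at once. Moreover, $f(X_J)\le C\rho^{Jp}$ for $J\ge0$. We now apply (5.1) $J$ times, and use that $h$ is affine on each $S_j$:
$$f^{rc}(X_0)\le\sum_{j=0}^{J-1}(1-\lambda)\lambda^jh(A_j)+\lambda^Jf(X_J)=h(X_0)+\lambda^J\big(f(X_J)-h(X_J)\big).$$
The last term is $O(\rho^{J(p-\gamma)})$, so it tends to zero. Hence $f^{rc}(X_0)\le h(X_0)=g(X_0)$. $\square$

### Proof of Theorem 3.1

Put $\gamma=q-1$, so that $\gamma>d/(d-1)$. Choose $p'$ with $\max\{p,1\}<p'<\gamma$, and let $h$ be given by Lemma 5.1(ii) for the exponent $p'$.

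Let $B$ be given by Lemma 5.1(i) with $\beta_j=\rho^{j\gamma}$. By (5.1),
$$B(A_j)=0\ \text{ for all }j,\qquad B(X_0)=1 .$$
Apply Proposition 5.3 to $h(x)$, which has order $p'$, and to $\pm tB(x)$, which have order $q$. Call the resulting functions $F_h$ and $F_\pm$, and regard them as functions of the upper left block of an $m\times n$ matrix. Then
$$g=F_h+\max\{F_+,F_-\}$$
is quasiconvex, $g\le C(1+|\xi|^q)$, and $g=h$ on $\mathcal T$.

Near $A_j$ we have $tB(x)=O(|\xi-A_j|^2)$. By (5.2), $g$ is therefore touched from above at $A_j$ by a quadratic polynomial. Let $f$ be given by Lemma 5.4 for the exponents $p'$ and $q$.

At $X_0$, (5.2) gives
$$g(X_0+tE)\ge g(X_0)+|t|-Ct^2\quad\text{for small }|t| .$$
Both envelopes of $f$ lie above $g$ and agree with $g$ at $X_0$. Their second differences at $X_0$ are therefore at least $2t-2Ct^2$, which is at least $t$ for small $t>0$. Finally, replacing $f$ by $1+Kf$ with a large constant $K\ge1$ gives (3.1). $\square$

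### Proof of Theorem 4.1

Take $d=3$ and $\gamma>\max\{p,3/2\}$, and let $h$ and $F_h$ be as above for the exponent $p$. For $k\ge1$ put
$$\beta_j^{(k)}=\rho^{k(p-1)}\min\{1,\rho^{(j-k)\gamma}\}.$$
Then $0<\beta_j^{(k)}\le\rho^{j(p-1)}$ for all $j$. Lemma 5.1(i) gives functions $B_k$ of order $p-1$, with constants independent of $k$, such that
$$B_k(A_j)=0\ \text{ for }j<k,\qquad c_k:=B_k(X_0)>0 .$$
Proposition 5.3, applied to $\pm tB_k(x)$, gives quasiconvex functions $F_{k,\pm}$. They satisfy $|F_{k,\pm}|\le C|\xi|^p$ and (5.2), uniformly in $k$.

Thus there are $C_*,t_*>0$, independent of $k$, such that for $0<t\le t_*$,
$$(F_h+F_{k,\pm})(X_0\pm tE)\ge h(X_0)+c_kt-C_*t^2 .$$
Choose $t_k\downarrow0$ with $t_k\leq t_*$ and $k\,\omega(t_k)+C_*t_k\le c_k/2$. Define
$$g=F_h+\sup_{k\ge1,\ \pm}\big(F_{k,\pm}-\tfrac12c_kt_k\big)_+ .$$
This function is quasiconvex, $g\le C|\xi|^p$, and $g=h$ on $\mathcal T$.

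Fix $j\ge0$. The finitely many terms with $k\le j$ vanish near $A_j$, because $F_{k,\pm}(A_j)=0$. The terms with $k>j$ are at most $C_j|\xi-A_j|^2$ near $A_j$, uniformly in $k$, because $B_k(A_j)=0$. So Lemma 5.4 applies with $q=p$, and gives an integrand $f$ with
$$f^{qc}(X_0\pm t_kE)-f^{qc}(X_0)\ge\tfrac12c_kt_k-C_*t_k^2\ge k\,t_k\,\omega(t_k).$$
The same inequality holds for $f^{rc}$. Multiplying $f$ by a constant completes the proof. $\square$
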